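# A short proof of reducedness and connectedness for twice-pointed Brill–Noether varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Osserman proved that the space of linear series with imposed ramification at two points of a general curve is reduced. He also gave a numerical criterion for this space to be connected when it has the expected dimension. We give a short proof of both statements in every characteristic, and remove the dimension hypothesis from the second. Connectedness follows from one Stein factorization, with no degeneration of the curve and no combinatorics.

## 1. Introduction

Let $k$ be an algebraically closed field. A *twice-marked curve* $(X,P,Q)$ is a smooth connected projective curve with two distinct points. Fix its genus $g$, integers $r,d\ge0$, and sequences
$$0\le a_0<\dots<a_r\le d,\qquad 0\le b_0<\dots<b_r\le d.$$
Let $G=G^r_d(X,(P,a_\bullet),(Q,b_\bullet))$ be the projective scheme of linear series $(L,V)$, with $\deg L=d$ and $\dim V=r+1$, such that for every $j$ the maps
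$$V\to H^0(L|_{a_jP}),\qquad V\to H^0(L|_{b_jQ})$$
have rank at most $j$. Rank conditions are imposed by minors. Put
$$m_j=d-g-a_j-b_{r-j},\qquad \rho=g+\sum_{j=0}^r m_j,\qquad \widehat\rho=g+\sum_{j=0}^r\min(m_j,0).$$

**Theorem.**

**(A)** *If $(X,P,Q)$ is general and $G$ is nonempty, then $G$ is reduced of pure dimension $\rho$.*

**(B)** *If $\widehat\rho\ge1$, then $G$ is nonempty and connected for every twice-marked curve $(X,P,Q)$.*

### Previous results

Without imposed ramification, (B) is the theorem of Fulton and Lazarsfeld [FL]. The dimension statement in (A) is due to Eisenbud and Harris [EH2] in characteristic zero; see [Os1] for arbitrary characteristic.

Osserman's main theorem [Os2, Theorem 1.2] consists of the reducedness in (A), and of (B) under the extra hypothesis that $G$ has pure dimension $\rho$. He also showed that $\rho\ge1$ does not suffice for connectedness. His proof uses flat proper moduli schemes of limit linear series, a case analysis in genus one, and two inductions that move between vanishing sequences.

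Chan, Osserman and Pflueger [COP] later determined the smooth locus of $G$, again by limit linear series. Pflueger [Pf] and Teixidor i Bigas [Te] proved the injectivity of two-pointed Petri maps, which gives the most direct earlier route to (A). These Petri theorems do not give connectedness, and Pflueger notes that the degeneracy locus theorem of [FL] does not apply to his two-pointed loci. Aggarwal [Ag] recently proved connectedness of the related transmission loci on general totally ramified covers of $\mathbb P^1$, using a regeneration theorem and braid moves on reduced words.

### What is new

The main new point is the proof of (B) in §3. Over $\overline{\mathbb F}_p$, the bundle in which the equations of $G$ take values becomes globally generated after an isogeny. We can therefore vary the equations while keeping the curve fixed. A tangent space argument then shows that the Stein factorization of the resulting family is trivial. To my knowledge, the statement of (B) for all twice-marked curves is also new.

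Part (A) follows from the same equations by the Jacobian criterion, with no Cohen–Macaulay or density argument. It needs one Petri-type lemma, proved in full in §4. That lemma and the strategy of its proof are Pflueger's [Pf, §2], building on [EH1] and [We]. We shorten the proof by comparing monomials at a node. This removes the need for regular models, inserted rational curves, and adapted bases over a valuation ring.

### Standard tools

We assume no theorem of Brill–Noether theory. Besides textbook material, we use the following facts.

1. **Schubert varieties** [Ho, Fu]. Let $A=A^0\supset A^1\supset\cdots$ be a complete flag. The conditions $\operatorname{rk}(V\to A/A^{a_j})\le j$ define an integral subscheme $\Omega_a\subset\operatorname{Gr}(r+1,A)$ of codimension $\sum(a_j-j)$.

2. **Purity of the branch locus** [SGA1, X.3.1]. A finite surjective morphism from a normal variety to a smooth variety is étale if it is étale outside a subset of codimension at least two.

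3. **Constructibility** [EGA, 9.5.5, 9.7.7]. In a finite type family over a noetherian base, each of the following conditions on the fibre is constructible: nonempty, geometrically connected, geometrically reduced, of pure dimension $\rho$. This applies to $G$, whose construction works in families and commutes with base change.

4. **Stable curves.** The stack $\overline{\mathcal M}_{g,2}$ is smooth and irreducible for $g\ge1$ [DMu, Kn]. For a family of stable pointed curves of compact type, the relative $\operatorname{Pic}^0$ is an abelian scheme [BLR, §§9.2, 9.4].

## 2. Equations for $G$

Put $n=d+1$, $D=n(P+Q)$ and $e=2n-d+g-1$. Choose local parameters $x$ at $P$ and $y$ at $Q$, and write
$$U=H^0(\mathcal O_D)=A\oplus B,\qquad A=k[x]/(x^n),\quad B=k[y]/(y^n).$$
The flags $x^iA$ and $y^iB$ define Schubert varieties $\Omega_a$ and $\Omega_b$.

Let $\operatorname{Gr}^\circ\subset\operatorname{Gr}(r+1,U)$ be the open set of subspaces that project injectively to both $A$ and $B$. Let $\Sigma\subset\operatorname{Gr}^\circ$ be the preimage of $\Omega_a\times\Omega_b$, and let $\overline\Sigma$ be its closure in the Grassmannian.

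A point of $\operatorname{Gr}^\circ$ is the graph of an isomorphism between its two projections. So $\Sigma\to\Omega_a\times\Omega_b$ is Zariski locally trivial with fibre $\mathrm{GL}_{r+1}$. Thus $\Sigma$ is integral, and
$$\dim\Sigma=(r+1)(2n-r-1)-\sum_j(a_j+b_j-2j)=(r+1)e+\rho-g.\tag{1}$$

A *framed family* over a variety $S$ is a line bundle $\mathcal L$ on $X\times S$, of degree $d$ on the fibres of $\pi:X\times S\to S$, together with a trivialization on $D\times S$. Since $\mathcal L(-D)$ has negative fibre degree, $\mathcal E=R^1\pi_*\mathcal L(-D)$ is a vector bundle of rank $e$ whose formation commutes with base change. The sequence $0\to\mathcal L(-D)\to\mathcal L\to\mathcal O_{D\times S}\to0$ gives a connecting map
$$\delta:U\otimes\mathcal O_S\longrightarrow\mathcal E.$$

**Lemma 1.** *The scheme $G_S=G\times_{\operatorname{Pic}^dX}S$ is the subscheme of $S\times\Sigma$ defined by $\delta|_V=0$. These equations have no solutions in $S\times(\overline\Sigma\setminus\Sigma)$.*

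*Proof.* After any base change, $\ker\delta=\pi_*\mathcal L$. So the equations $\delta|_V=0$ define, inside $S\times\operatorname{Gr}(r+1,U)$, the scheme of all linear series of dimension $r$ in the family. This scheme lies in $S\times\operatorname{Gr}^\circ$, because a nonzero section cannot vanish to order $d+1$ at $P$ or at $Q$. In $\operatorname{Gr}^\circ$, the subscheme $\Sigma$ is closed and is defined by the same rank conditions as $G$. ∎

## 3. Connectedness

It suffices to prove (B) over the fields $\overline{\mathbb F}_p$. Indeed, any twice-marked curve spreads out over a finitely generated subring $R\subset k$. The set of points of $\operatorname{Spec}R$ where (B) fails for the geometric fibre is constructible. If it is nonempty, it contains a closed point, and closed points have finite residue fields.

For the rest of this section, $k=\overline{\mathbb F}_p$ and $J=\operatorname{Pic}^0X$.

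**Lemma 2.** *There is a framed family over $J$ such that:*

1. *the induced map $J\to\operatorname{Pic}^dX$ is finite and surjective;*
2. *$\mathcal E$ is globally generated;*
3. *$\operatorname{Hom}(\mathcal E|_T,\mathcal O_T)=0$ for every integral closed curve $T\subset J$.*

*Proof.* Let $\mathcal P$ be the Poincaré bundle on $X\times J$ that is trivial on $\{P\}\times J$. Its restriction to $\{Q\}\times J$ is an $\overline{\mathbb F}_p$-point of $\operatorname{Pic}^0J$, so it has finite order $c$.

Choose a power $q\ge n+g$ of $p$, and put $D'=q(P+Q)$. The bundle $\mathcal P^c$ is trivial on $(D'\times J)_{\rm red}$. Its transition functions on $D'\times J$ can therefore be taken of the form $1+u$, with $u$ in the nilradical. Since $(1+u)^q=1+u^q=1$, the bundle
$$\mathcal L=\mathcal P^{cq}\otimes\mathcal O_X(dP)$$
is trivial on $D'\times J$. Choose a trivialization and restrict it to $D\times J$.

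(1) The induced map is multiplication by $cq$ followed by a translation.

(2) There is an exact sequence
$$\pi_*\big(\mathcal L(D'-D)|_{D'\times J}\big)\to\mathcal E\to R^1\pi_*\mathcal L(D'-D).$$
The first term is a trivial bundle. The last term vanishes, since the fibre degree is at least $2g$.

(3) Let $\widetilde T$ be the normalization of $T$. By Serre duality, a nonzero map $\mathcal E|_T\to\mathcal O_T$ gives a nonzero section of $\omega_X(D)\otimes\mathcal L^{-1}$ on the surface $X\times\widetilde T$. Its divisor has intersection number zero with $\{P\}\times\widetilde T$, so it is a sum of fibres of the projection to $X$. Then $\mathcal L|_{X\times\widetilde T}$ is pulled back from $X$, contradicting (1). ∎

The number $\widehat\rho$ enters only through the next lemma.

**Lemma 3.** *Let $\Delta\subset\operatorname{Hom}(U,k^e)$ be the closed set of maps that vanish on some $V\in\overline\Sigma$. Then $\operatorname{codim}\Delta\le g-\widehat\rho$.*

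*Proof.* Put $F_j=x^{a_j}A\oplus y^{b_{r-j}}B$, a space of dimension $e+m_j+1$. Let $\Pi\subset\prod_jF_j$ be the dense open set of tuples $(v_j)$ in which $v_j$ has orders exactly $(a_j,b_{r-j})$. The first orders increase with $j$ and the second decrease. Hence the $v_j$ form a basis of some $V\in\Sigma$, and $V\cap F_j=kv_j$.

The variety
$$I=\{((v_j),\varphi)\in\Pi\times\operatorname{Hom}(U,k^e):\varphi(v_j)=0\text{ for all }j\}$$
is a vector bundle over $\Pi$. It is irreducible of dimension $\dim\operatorname{Hom}(U,k^e)+\sum(m_j+1)$, and it maps to $\Delta$.

Fix $(v_j)\in\Pi$. A general $\varphi:U/V\to k^e$ has maximal rank on each of the subspaces $F_j/kv_j$. The fibre of $I$ over this $\varphi$ is a nonempty open subset of $\prod(F_j\cap\ker\varphi)$, so it has dimension $\sum(\max(m_j,0)+1)$. The theorem on fibre dimensions gives
$$\operatorname{codim}\Delta\le\sum_j\big(\max(m_j,0)-m_j\big)=g-\widehat\rho.\qquad∎$$

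**Proof of (B).** Let $Y$ be the normalization of $\overline\Sigma$. We write $V$ both for a point of $Y$ and for the subspace it determines. With $\mathcal E$ as in Lemma 2, put
$$\Gamma=\operatorname{Hom}(U\otimes\mathcal O_J,\mathcal E),\qquad Z=\{(\xi,V,\sigma)\in J\times Y\times\Gamma:\sigma_\xi|_V=0\}.$$
By Lemmas 1 and 2(1), the fibre of $Z$ over $\delta\in\Gamma$ surjects onto $G$. We show that every fibre of $Z\to\Gamma$ is nonempty and connected.

By Lemma 2(2), each evaluation map $\Gamma\to\operatorname{Hom}(U,\mathcal E_\xi)$ is surjective; call its kernel $\Gamma_\xi$. It follows that $Z$ is a vector bundle over $J\times Y$, so it is normal and irreducible. Take the Stein factorization
$$Z\xrightarrow{\ h\ }\Gamma'\xrightarrow{\ f\ }\Gamma$$
of the proper map $Z\to\Gamma$. Here $\Gamma'$ is normal and irreducible, $f$ is finite, and $h$ is surjective with connected fibres.

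Let $Z'$ be the image of $Z$ in $J\times\Gamma'$. It is closed and irreducible. Its image in $J\times\Gamma$ has fibre over $\xi$ equal to the preimage of $\Delta$ under evaluation at $\xi$. By Lemma 3,
$$\dim Z'\ge\dim\Gamma+\widehat\rho>\dim\Gamma'.\tag{2}$$

*Claim: the differential $df_z$ is surjective at every point $z\in\Gamma'$.*

By (2), the fibre of $Z'$ over $z$ contains an integral closed curve $T\subset J$. Put $\sigma=f(z)$. For each $\xi\in T$, choose $V$ with $h(\xi,V,\sigma)=z$. The affine space
$$\{(\xi,V)\}\times(\sigma+\Gamma_\xi)$$
lies in $Z$, so the image of $df_z$ contains $\Gamma_\xi$.

Now let $\lambda$ be a linear form on $\Gamma$ that vanishes on the image of $df_z$. It kills $\Gamma_\xi$ for all $\xi\in T$. Therefore $\lambda:\Gamma\otimes\mathcal O_T\to\mathcal O_T$ factors through $U^\vee\otimes\mathcal E|_T$. By Lemma 2(3), $\lambda=0$. This proves the claim.

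Since $f$ is finite, the claim shows that $f$ is surjective and is étale on the smooth locus of $\Gamma'$. By normality and purity, $f$ is étale everywhere. The fibre of $Z$ over $0\in\Gamma$ is the connected variety $J\times Y$, so $f^{-1}(0)$ is a single point. Thus $f$ has degree one, and the fibres of $Z\to\Gamma$ are those of $h$. ∎

## 4. A Petri lemma

The field $k$ is again arbitrary. Let $(X,P,Q)$ be a twice-marked curve, and put $X^*=X\setminus\{P,Q\}$.

Every finite-dimensional space of rational sections of a line bundle has an *adapted* basis, meaning one with distinct orders at $P$ and distinct orders at $Q$. To find one, start with a basis with distinct orders at $P$. If two members have the same order at $Q$, subtract from the one of smaller order at $P$ a multiple of the other, so as to raise its order at $Q$. The orders at $P$ do not change, and the process terminates.

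Let $L,M$ be line bundles with $L\otimes M\cong\omega_X(P+Q)$. A *relation* is a nonzero tensor
$$\tau=\sum_j s_j\otimes s_j'\in H^0(X^*,L)\otimes H^0(X^*,M)\qquad\text{with}\qquad\sum_j s_js_j'=0.$$
Equivalently, it is a nonzero section of $L\boxtimes M$ on $X^*\times X^*$ that vanishes on the diagonal.

Using local frames at $P$, expand $\tau$ in Laurent monomials $x_1^ux_2^v$. Let $\operatorname{ord}_P\tau$ be the least $u+v$ that occurs. This is the order of $\tau$ at the point $(P,P)$, so it is independent of the choices. Define $\operatorname{ord}_Q\tau$ in the same way.

**Lemma 4** (cf. [Pf, §2]). *On the geometric generic twice-marked curve of genus $g\ge1$, every relation satisfies*
$$\operatorname{ord}_P\tau>0\ \Longrightarrow\ \operatorname{ord}_Q\tau<0.\tag{3}$$

*Proof.* **Step 1: (3) holds in genus one if $P-Q$ is not torsion.**

Suppose that $\operatorname{ord}_P\tau>0$ and $\operatorname{ord}_Q\tau\ge0$. Write $\tau=\sum s_j\otimes s_j'$ with the $s_j$ adapted and all $s_j'\ne0$. At each marked point the summands have distinct leading monomials, so the order of $\tau$ is the minimum of the orders of the summands.

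Hence each $s_js_j'$ is a nonzero element of $H^0(\omega_X(Q))=H^0(\omega_X)$. Such a form has no zeros, so $s_j$ has no zeros on $X^*$. For $i\ne j$, the divisor of $s_i/s_j$ would then be a nonzero multiple of $P-Q$, which is impossible. So there is just one summand, contradicting $\sum s_js_j'=0$.

**Step 2: specialization to a chain.**

Over an extension of $k$, take curves $(E_i,P_i,Q_i)$ as in Step 1, for $1\le i\le g$. Glue $Q_i$ to $P_{i+1}$, and mark $P_1$ and $Q_g$. Since $\overline{\mathcal M}_{g,2}$ is irreducible, the generic curve specializes to this chain.

A given relation $\tau$ is defined over a finite extension of the function field of an étale chart at the chain. Choose a discrete valuation ring of that extension centred at the chain, complete it, and enlarge its residue field. We obtain a stable family $(\mathcal X,P,Q)$ over $R=\kappa[[t]]$, with $\kappa$ algebraically closed. Its special fibre is the chain, and its generic fibre carries $\tau$.

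The relative $\operatorname{Pic}^0$ is proper, so $L(-(\deg L)P)$ extends to a line bundle on $\mathcal X$. Hence $L$ extends to some $\mathcal L$. Extend $M$ by $\mathcal M=\omega_{\mathcal X/R}(P+Q)\otimes\mathcal L^{-1}$. Then
$$(\mathcal L\otimes\mathcal M)|_{E_i}\cong\omega_{E_i}(P_i+Q_i).$$

Let $\nu_i$ be the order of $\tau$ along $E_i^*\times E_i^*$, which lies in the smooth locus of $\mathcal X\times_R\mathcal X$. Then $t^{-\nu_i}\tau$ restricts to a relation $\tau_i$ on $E_i$. Reducing Laurent expansions modulo $t$ gives
$$\operatorname{ord}_{P_1}\tau_1\ge\operatorname{ord}_P\tau,\qquad\operatorname{ord}_{Q_g}\tau_g\ge\operatorname{ord}_Q\tau.\tag{4}$$

**Step 3: crossing a node.**

The completed local ring of $\mathcal X$ at $Q_i=P_{i+1}$ is $R[[x,y]]/(xy-t^\ell)$ for some $\ell\ge1$. Here $x$ is a parameter on $E_i$ and $y$ is a parameter on $E_{i+1}$. In local frames of $\mathcal L$ and $\mathcal M$, the tensor $\tau$ is a series, with coefficients in $\kappa$, in the monomials
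$$t^w\,x_1^ux_2^v=t^{\,w+\ell(u+v)}\,y_1^{-u}y_2^{-v}.$$
In the left-hand notation, the least power of $t$ that occurs is $t^{\nu_i}$, and its coefficient is the expansion of $\tau_i$ at $Q_i$. In the right-hand notation, the least power is $t^{\nu_{i+1}}$, and its coefficient is the expansion of $\tau_{i+1}$ at $P_{i+1}$.

Some monomial with $w=\nu_i$ and $u+v=\operatorname{ord}_{Q_i}\tau_i$ occurs. This gives the first inequality below, and the second follows by symmetry:
$$\nu_{i+1}\le\nu_i+\ell\operatorname{ord}_{Q_i}\tau_i,\qquad\nu_i\le\nu_{i+1}+\ell\operatorname{ord}_{P_{i+1}}\tau_{i+1}.$$
Adding them, we get
$$\operatorname{ord}_{Q_i}\tau_i+\operatorname{ord}_{P_{i+1}}\tau_{i+1}\ge0.\tag{5}$$

Now suppose $\operatorname{ord}_P\tau>0$. By (4), $\operatorname{ord}_{P_1}\tau_1>0$. Applying Step 1 and (5) alternately gives $\operatorname{ord}_{Q_1}\tau_1<0$, then $\operatorname{ord}_{P_2}\tau_2>0$, and finally $\operatorname{ord}_{Q_g}\tau_g<0$. By (4), $\operatorname{ord}_Q\tau<0$. ∎

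## 5. Reducedness

**Proof of (A).** By constructibility, we may enlarge $k$ and take $(X,P,Q)$ to be the geometric generic curve. Since $D$ is finite, $\operatorname{Pic}^dX$ is covered by open sets $S$ over which a Poincaré bundle can be framed. It suffices to treat each $G_S$.

Let $H\subset\mathrm{GL}(A)\times\mathrm{GL}(B)$ be the group preserving the two flags. It is smooth and preserves $\Sigma$. Consider the scheme
$$N=\{(L,\gamma,V)\in S\times H\times\Sigma:\ \delta_L\circ\gamma|_V=0\}.$$
By Lemma 1, the substitution $V\mapsto\gamma V$ identifies $N$ with $G_S\times H$.

Locally, $N$ is defined by $(r+1)e$ equations. We show that their differentials in the directions of $S\times H$ are independent. The Jacobian criterion then says that $N\to\Sigma$ is smooth of relative dimension $g+\dim H-(r+1)e$. Since $\Sigma$ is integral, (1) shows that $G_S\times H$ is reduced of pure dimension $\rho+\dim H$, which gives (A).

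Fix $(L,\gamma,V)\in N$. Choose an adapted basis $s_0,\dots,s_r$ of $\gamma V\subset H^0(L)$, with orders $\alpha_j$ at $P$ and $\beta_j$ at $Q$. Put
$$L_j=L(-\alpha_jP-\beta_jQ),\qquad U_j=x^{\alpha_j}A\oplus y^{\beta_j}B=H^0\big(L_j/L(-D)\big).$$
We must prove that the differential
$$H^1(\mathcal O_X)\oplus\operatorname{Lie}H\longrightarrow\bigoplus_j H^1(L(-D)),\qquad(\eta,\theta)\longmapsto\big((\partial_\eta\delta)(s_j)+\delta_L(\theta s_j)\big)_j$$
is surjective.

Since the $\alpha_j$ are distinct, the $A$-components of the $s_j$ are part of a basis compatible with the flag of $A$. The same holds for $B$. Hence $(\theta s_j)_j$ ranges over all of $\bigoplus U_j$.

The cokernel of $\delta_L|_{U_j}$ is $H^1(L_j)$. The image of $(\partial_\eta\delta)(s_j)$ in this cokernel is the obstruction to extending $s_j\in H^0(L_j)$ in the direction $\eta$: both are represented by the differences of local lifts of $s_j$. This obstruction is the cup product $\eta\cup s_j$. So it remains to show that
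$$H^1(\mathcal O_X)\to\bigoplus_jH^1(L_j),\qquad\eta\mapsto(\eta\cup s_j)_j$$
is surjective. By Serre duality, this is equivalent to the injectivity of
$$\bigoplus_jH^0(\omega_X\otimes L_j^{-1})\to H^0(\omega_X),\qquad(s_j')_j\mapsto\sum_js_js_j'.\tag{6}$$

If $g=0$, each summand is zero, since it embeds in $H^0(\omega_X)$. If $g\ge1$, regard the $s_j'$ as rational sections of $M=\omega_X(P+Q)\otimes L^{-1}$. They have orders at least $1-\alpha_j$ at $P$ and $1-\beta_j$ at $Q$. A nonzero element of the kernel of (6) would therefore give a relation $\sum s_j\otimes s_j'$ of positive order at both points. This contradicts Lemma 4. ∎

This completes the proof of the theorem.

## 6. Two consequences

**Irreducibility.** On a general curve, the smooth maps $G_S\times H\to\Sigma\to\Omega_a\times\Omega_b$ show that $G$ is normal and Cohen–Macaulay, because Schubert varieties are [Ho]. By (B), $G$ is then irreducible when $\widehat\rho\ge1$. Compare [COP] and [CP].

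**Nonemptiness.** We also recover the known criterion [Os1] that, on a general curve, $G$ is nonempty exactly when $\widehat\rho\ge0$.

Suppose $\widehat\rho=0$. If the map $f$ of §3 were not surjective, then $\dim\Gamma'<\dim\Gamma$ and (2) would still hold. The Claim would then give a contradiction at a smooth point of $\Gamma'$. So $G$ is nonempty over $\overline{\mathbb F}_p$, and hence over every $k$.

Conversely, at a point of $G$ on the generic curve, the injectivity of (6) and Riemann–Roch give
$$g\ge\sum_jh^1(L_j)\ge\sum_j\max(0,\alpha_j+\beta_j+g-d)\ge g-\widehat\rho.$$
For the last inequality, convexity shows that the sum is least when the $\alpha_j$ and $\beta_j$ are oppositely ordered, and their increasing rearrangements dominate $a_\bullet$ and $b_\bullet$.

## Sources of ideas

Deducing connectedness from the positivity of the Picard bundle is the idea of [FL]. Lemma 2(3) is Gieseker's criterion for a globally generated bundle to be ample [Gi]. The framing in Lemma 2 is an explicit form of the fact that generalized Jacobians over finite fields split up to isogeny (cf. [Ro]). Applying Stein factorization and purity to a universal zero locus is familiar from the theory of Fano schemes; see [DMa]. The use of $H$ in §5 follows the pattern of Kleiman's transversality argument [Kl].
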